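\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\E}{E}
\newcommand{\Cap}{\mathcal{C}}
\newcommand{\Cdec}{\mathcal{C}_{\mathrm{dec}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Approximating the Capacity Region of a Markov-modeled Downlink with Delayed ARQ Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a base station that serves one of $N$ users per slot over independent, non-identical, finite-state Markov channels. It learns a channel state only from the delayed feedback of the user it served. For every fixed delay, we show that the capacity region lies within a universal constant factor of a region determined by single-user problems. The constant does not depend on the number of users, the channels or the length of the delay. For a random delay with finitely many values, the factor is at most logarithmic in the inverse of the smallest probability in the delay distribution. The usual dynamic program has a state space exponential in the delay $d$, even for one user. We nevertheless compute, in time polynomial in $N$, $d$ and the channel descriptions, a policy that achieves any given point of the capacity region to within a factor $O(\log d)$. This algorithm extends to random delays with a further loss. For ON-OFF channels with fixed delays, we obtain the capacity region and the sum capacity in closed form, up to a constant factor, for any number of users.
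\end{abstract}

\section{Introduction}

Opportunistic scheduling \cite{Knopp} raises the throughput of a downlink by serving users while their channels are good. It needs channel state information, which is costly to collect from everyone. When the channels have memory, the Automatic Repeat reQuest (ARQ) feedback of the scheduled user supplies some of this information at no extra cost. Each transmission then serves both to carry data and to measure a channel, and scheduling becomes a restless bandit problem \cite{Whittle}.

Much is known for ON-OFF channels with instantaneous feedback. The greedy policy is optimal for identical, positively correlated channels \cite{Zhao,Ahmad}. Inner and outer bounds on the capacity region appear in \cite{LiNeely}, and linear programs of size exponential in the number of users approximate it \cite{Jagannathan}. For non-identical channels, Guha, Munagala and Shi \cite{GMS} gave a polynomial-time $(2+\epsilon)$-approximation based on Whittle's relaxation.

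Real feedback arrives late. Murugesan, Schniter and Shroff \cite{MSS} studied identical ON-OFF channels with randomly delayed ARQ feedback. They found the sum capacity for two users, and proved that the greedy policy attains it but is suboptimal for three or more. For general $N$ they gave inner and outer bounds, whose ratio can be arbitrarily large (Section~\ref{sec:onoff}). They raised multi-state channels and heterogeneous demands as directions for further work.

Other results on delay address different models. In \cite{Ying}, delayed states are received whatever the scheduler does. The closest algorithmic work is that of Guha, Munagala and P\'al \cite{GMP}, who gave a constant-factor approximation for Bayesian bandits with delayed feedback (see also \cite{Caro}). Their arms have fixed reward distributions, so a play can be moved in time without changing its outcome. Fading channels lack this property. To our knowledge, no guarantee that holds uniformly over the number of users and the delay has been published for restless arms.

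Delay creates two obstacles. The first is that lateness is inherited. If a measurement is postponed by one slot because another user is served, its report is one slot late. The transmission triggered by that report is then late as well, and so on. On a general Markov channel the reward may be available in just one slot, so a single collision can spoil everything that follows. The second obstacle is computational. The state of even one user includes the set of its unacknowledged transmissions \cite{Altman}, which takes $2^d$ values under a delay of $d$ slots.

We overcome both obstacles, for arbitrary finite-state channels. Let $\Cap$ be the capacity region. Let $\Cdec$ be the larger region obtained when the limit of one transmission per slot need only hold on average.
\begin{itemize}
\item For any fixed delays, $\frac{1}{108}\Cdec\subseteq\Cap\subseteq\Cdec$. For random delays with finitely many values, $108$ is replaced by $O(1+\log(1/p_{\min}))$, where $p_{\min}$ is the smallest probability of a delay value (Proposition~\ref{prop:region}).
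\item For fixed delays of at most $d$ slots, a policy achieving any given point of $\Cap$, or the best weighted sum throughput, to within a factor $O(\log(d+2))$ can be computed in polynomial time. For random delays that take their smallest value with probability at least $p_0$, a further factor $O(\log(N(d+2))/p_0)$ is lost (Proposition~\ref{prop:poly}).
\item For ON-OFF channels with fixed delays, $\Cap$ is within a constant factor of an explicit polytope (Corollary~\ref{cor:onoff}).
\end{itemize}
These are approximation results. We do not find the exact optimal policy, and we have not optimized the constants. Without delay, the constant of \cite{GMS} for ON-OFF channels is much better than ours.

Section~\ref{sec:setup} sets up the problem. Section~\ref{sec:policy} constructs and analyzes the scheduling policy. Section~\ref{sec:limits} derives the results on the capacity region and the sum capacity, and Section~\ref{sec:conclusion} concludes.

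\section{Problem Setup}\label{sec:setup}

\subsection{Channel Model}

There are $N$ users, each with an infinite backlog. The channel of user $i$ is a stationary Markov chain $S_i(t)$ on a finite set, with an irreducible transition matrix $P_i$. The channels are independent and need not be identical. If user $i$ is scheduled in slot $t$, it receives $R_i(S_i(t))\ge0$ units of data. We assume nothing about reversibility, the sign of the correlation or the mixing time.

\subsection{Scheduling Problem}

In each slot $t=1,2,\ldots$, the scheduler serves at most one user. We call this a \emph{play} of that user. The user returns the time-stamped \emph{report} $(t,S_i(t))$, which arrives at the end of slot $t+D$. The delay $D\in\{0,1,\ldots,\infty\}$ has distribution $\DD_i$, where $\infty$ stands for a lost report. Delays are independent of one another and of the channels. The delay is \emph{fixed} if $\DD_i$ is concentrated on one finite value.

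For an ON-OFF channel the report is an ACK or a NACK, and identical ON-OFF users give the model of \cite{MSS}. A policy may randomize and may use all reports received so far.

\subsection{Formal Problem Definition}

The main symbols are listed in Appendix~\ref{app:key}.

\textit{Capacity region, $\Cap$}: Let $I_i(t)$ indicate that user $i$ is played in slot $t$. A policy \emph{achieves} $\mu\in\mathbb{R}_+^N$ if
\[
\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\E\big[I_i(t)R_i(S_i(t))\big]\ge\mu_i\qquad\text{for all } i.
\]
The capacity region is the closure of the set of achievable vectors.

\textit{Single-user policy}: This is a policy for one user alone over a finite \emph{frame} of slots. It starts with no reports and may idle. Its \emph{load} $\rho$ is the expected number of plays per slot, and its \emph{throughput} $\nu$ is the expected data per slot.

\textit{Decoupled region, $\Cdec$}: This is the closure of the set of $\mu\ge0$ for which there are single-user policies with $\sum_i\rho_i\le1$ and $\nu_i\ge\mu_i$ for all $i$. It is Whittle's relaxation \cite{Whittle}, written as a region.

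\begin{lemma}\label{le:outer}
$\Cap\subseteq\Cdec$.
\end{lemma}
\begin{proof}
Run an $N$-user policy for $T$ slots. For user $i$, regard the channels and delays of the other users as private randomness. This gives a single-user policy for each $i$, and the loads sum to at most $1$. Now let $T\to\infty$.
\end{proof}

\textit{Cumulative feedback}: Feedback is cumulative if the report of slot $t$ reveals $S_i(1),\ldots,S_i(t)$.

\begin{lemma}\label{le:cumulative}
Every policy that uses cumulative feedback can be implemented with ordinary feedback, with the same expected throughput for every user in every slot.
\end{lemma}

The reason is that the scheduler can sample the skipped states itself. Given the reported states, they say nothing about the future. The proof is in Appendix~\ref{app:cumulative}.

\section{Replay Policy - Structure, Performance and Computation}\label{sec:policy}

\subsection{Structure of the Replay Policy}

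The replay policy simulates a single-user policy for each user and tries to make the same plays. A play that is blocked is made later, and by Lemma~\ref{le:cumulative} its report still reveals the state that was missed. While the late report is outstanding, the scheduler may not know what the simulated policy wants. It then requests the slot anyway, which stops lateness from being inherited.

With a random delay, the scheduler does not know when a report would have arrived. We therefore round the delays to a few values.

\textit{Emulation}: We say that $\DD$ \emph{emulates} $\DD'$ \emph{at cost} $C(J+1)$ if there are integers $C\ge1$ and $0\le a_1<\cdots<a_J$ with the following property. The minimum $\tilde D$ of $C$ independent draws from $\DD$ can be coupled with $D'\sim\DD'$ so that
\begin{equation}\label{eq:emulate}
D'<\infty\quad\Longrightarrow\quad \tilde D\le a_j\le D'\ \text{ for some } j.
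\end{equation}

\begin{lemma}\label{le:emulate}
Let $\DD$ take finitely many values. Suppose that $k$ of them are finite and that each value has probability at least $p_{\min}$. Then $\DD$ emulates itself at cost at most
\[
\kappa(\DD):=\min\{k+1,\ 6+4\log_2(1/p_{\min})\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:emulate}. A fixed delay has $\kappa(\DD)=2$, whatever its length.

Now suppose that each $\DD_i$ emulates some $\DD_i'$ at cost $C_i(J_i+1)\le\kappa$, with rounding points $a_{i,j}$. Suppose we are given single-user policies for the delay distributions $\DD_i'$, with frame lengths $T_i$, throughputs $\nu_i$, and loads satisfying $\sum_i\rho_i\le1$. Put $\beta=1/(24\kappa)$. We assume cumulative feedback, as Lemma~\ref{le:cumulative} allows. The replay policy has four parts.

\textit{Virtual runs}: For user $i$, lay frames end to end, starting in a slot chosen uniformly from $\{1,\ldots,T_i\}$. Activate each frame independently with probability $\beta$. In an active frame, run the single-user policy on the true channel $S_i$. Let $A_i(t)$ indicate a \emph{virtual play} in slot $t$. To each virtual play attach $C_i$ fresh draws from $\DD_i$, and a virtual delay $D'$ coupled to their minimum $\tilde D$ as in \eqref{eq:emulate}. We generate $D'$ as a function of $\tilde D$ and a private random seed. The virtual run receives its report after the delay $D'$.

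\textit{Tokens}: Each virtual play adds $C_i$ tokens to a first-in-first-out queue for user $i$, one for each attached draw. A real play of user $i$ removes the oldest token, if there is one, and we take the draw of that token as its delay. A real play that finds no token gets a fresh delay. Let $W_i(t)=1$ if the queue holds a token in slot $t$, after arrivals and before service. Otherwise, and for $t\le0$, let $W_i(t)=0$.

\textit{Requests}: User $i$ requests slot $u$ if
\begin{equation}\label{eq:request}
W_i(u)=1\quad\text{or}\quad W_i(u-1-a_{i,j})=1\ \text{ for some } j.
\end{equation}

\textit{Contention}: In each slot, every user draws an independent uniform mark in $[0,1]$. The requesting user with the smallest mark is played.

By construction, the virtual runs are independent of one another and of the marks. However, they use information that the scheduler may not yet have. We must check that the description defines a policy.

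\begin{lemma}\label{le:legal}
The scheduler can evaluate \eqref{eq:request} from its own random seeds and the reports received before slot $u$. Moreover, the delays of the real plays are independent, have the distributions $\DD_i$, and are independent of the channels, seeds and marks.
\end{lemma}
\begin{proof}
Fix $i$ and $u$, and drop the index $i$. The scheduler examines the virtual plays in order. Suppose that it knows the slots of the earlier ones, and every virtual report of theirs that is due by the end of slot $u-1$. It can then find the slot $t$ of the next virtual play, or learn that there is none up to slot $u$. From the record of real plays, it also knows when the tokens of this play were removed, if they were.

If one of these tokens is present in slot $u$, or in a slot $u-1-a_j\ge t$, then \eqref{eq:request} holds and the scheduler stops. Otherwise, let $a$ be the largest $a_j$ with $a_j\le u-1-t$. If there is none, then \eqref{eq:emulate} shows that the virtual report is not yet due. If $a$ exists, all $C$ real plays were made before slot $u-1-a$, so each of their reports with delay at most $a$ has arrived. There are two cases.
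\begin{itemize}
\item If $\tilde D\le a$, the scheduler knows $\tilde D$ and hence $D'$. It also holds a report from slot $t$ or later, so it knows $S(t)$.
\item If $\tilde D>a$, then by \eqref{eq:emulate} either $D'=\infty$ or $D'\ge a_j>a$ for some $j$. Hence $D'>u-1-t$, and the virtual report is not yet due.
\end{itemize}
In both cases the scheduler can go on to the next virtual play. If it passes all virtual plays up to slot $u$, then \eqref{eq:request} fails. This proves the first claim.

For the second claim, consider the real play in slot $u$. By the first claim, the choice of user depends only on the channels, seeds, marks and delays already used. The same is true of which token is removed, if any. Indeed, tokens leave in order, and the slot of a virtual play depends on the draws of earlier virtual plays only. So the new delay is an unused draw, selected without reference to any unused draw.
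\end{proof}

\subsection{Performance of the Replay Policy}

The extra requests in \eqref{eq:request} cause congestion, and congestion causes further extra requests. Virtual plays may also come in long bursts. The next lemma controls a token queue whatever the burstiness.

\begin{lemma}\label{le:queue}
Let $A(t)\in\{0,1\}$ be dominated by a stationary sequence with mean $\alpha$. Whenever $A(t)=1$, let $C$ tokens join a queue that is initially empty. Let $\sigma(t)\in\{0,1\}$ be adapted to a filtration $(\mathcal F_t)$ that is independent of $A$. Suppose that $\Pr(\sigma(t)=1\mid\mathcal F_{t-1})=1/n(t)$, where $n(t)$ is bounded and $\mathcal F_{t-1}$-measurable. Suppose also that a token is removed in slot $t$ whenever one is present and $\sigma(t)=1$. If $W(t)$ indicates that a token is present, then for every $T$,
\[
\sum_{t=1}^T\Pr(W(t)=1)\le 8C\alpha\sum_{t=1}^T\E n(t).
\]
\end{lemma}

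The proof is in Appendix~\ref{app:queue}. The lemma needs service that is independent of the arrivals, and this fails in our system, because each user affects its competitors. We restore independence by adding permanent customers, a device from queueing theory \cite{Boxma}. Scaling down a relaxed solution before resolving conflicts is also standard \cite{CVZ}.

\begin{proposition}\label{prop:replay}
The replay policy achieves the throughput $\nu_i/(54\kappa)$ for every user $i$.
\end{proposition}
\begin{proof}
For a set $Q$ of users, define \emph{system $Q$} with the same virtual runs and marks, but with the users in $Q$ requesting every slot. The real system is system $\emptyset$.

\textit{Step 1 (monotonicity):} Let $Q\subseteq Q'$. We claim that in every slot, each user outside $Q'$ holds at least as many tokens in system $Q'$ as in system $Q$. Suppose this is true up to slot $t$. Then every user that requests slot $t$ in system $Q$ also requests it in system $Q'$. So a user that holds a token in system $Q$, and is played in system $Q'$, is also played in system $Q$. The claim follows by induction.

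\textit{Step 2 (the number of requests):} Fix $T$. Let $y_k$ be the maximum, over sets $Q$ of size $k$, of the expected number of requests by users outside $Q$ in system $Q$, averaged over slots $1,\ldots,T$. Thus $y_N=0$.

Take $|Q|=k$ and $i\notin Q$. In system $Q\cup\{i\}$, let $n(t)$ be the number of requests, and let $\sigma(t)$ indicate that user $i$ is played. These processes depend only on the marks and on the virtual runs of the other users. They are therefore independent of $S_i$ and of the virtual run of user $i$. Given the other virtual runs and the earlier marks, $\sigma(t)=1$ has probability $1/n(t)$. The time average of $\E n(t)$ is at most $k+1+y_{k+1}$.

By Step 1, if user $i$ holds a token in system $Q$ and $\sigma(t)=1$, then it is played in system $Q$. Because of the random starting slot, $A_i$ is a stationary sequence of mean $\beta\rho_i$ with an initial segment erased. Lemma~\ref{le:queue} now gives, in system $Q$,
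\[
\frac1T\sum_{t=1}^T\Pr(W_i(t)=1)\le8C_i\beta\rho_i\,(k+1+y_{k+1}).
\]
By \eqref{eq:request}, each slot with $W_i(t)=1$ accounts for at most $J_i+1$ requests. Summing over $i$,
\[
y_k\le8\kappa\beta\,(k+1+y_{k+1})=\tfrac13(k+1+y_{k+1}).
\]
Downward induction from $y_N=0$ gives $y_k\le k/2+3/4$. In particular, $1+y_1\le9/4$.

\textit{Step 3 (throughput):} Take $\sigma$ and $n$ from system $\{i\}$. If $A_i(u)=1$, then user $i$ holds a token in slot $u$. If also $\sigma(u)=1$, then it is played in slot $u$ of the real system. By independence, for $u\ge T_i$,
\[
\E\big[I_i(u)R_i(S_i(u))\big]\ge\E\big[A_i(u)R_i(S_i(u))\big]\,\E\frac1{n(u)}=\beta\nu_i\,\E\frac1{n(u)}.
\]
By Jensen's inequality, the average of $\E[1/n(u)]$ over $u\le T$ is at least $1/(1+y_1)\ge4/9$. Letting $T\to\infty$, the throughput is at least $4\beta\nu_i/9=\nu_i/(54\kappa)$.
\end{proof}

{\bf Remarks:} The Markov property was used only in Lemma~\ref{le:cumulative}. If the feedback is truly cumulative, Proposition~\ref{prop:replay} holds for any independent stationary channels.

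\subsection{Computing the Single-User Policies}

We now turn to the second obstacle. Consider one user with fixed delay $d$, and drop its index. Put
\[
K=d+1,\qquad G=\lceil\log_2K\rceil,\qquad L=2G+4.
\]
We define a class of policies that can be optimized in polynomial time and that nearly matches every single-user policy.

\textit{Frames}: A frame has $T=1+NLK$ slots: an initial slot, followed by $N$ \emph{episodes}. An episode is an array with rows $0,\ldots,L-1$ and columns $0,\ldots,K-1$, traversed row by row. We write $(g,\theta)$ for the slot in row $g$ and column $\theta$. The report of slot $(g-1,\theta)$ arrives just in time for the decision in slot $(g,\theta)$.

\textit{Splitting policies}: Such a policy consists of a root and a number of agents.
\begin{itemize}
\item The root plays the initial slot, which we regard as the closing play of episode $0$. It then skips or opens each episode, according to the slot and state of the latest closing play. To open an episode, it plays $(1,0)$, creates an agent for row $2$ that owns the columns $[0,K-1]$, and later makes the closing play $(L-1,K-1)$.
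\item An agent for row $g\le L-1$ that owns the columns $[a,b]$ is given the state in slot $(g-1,a)$. It partitions $[a,b]$ into intervals. For each interval $[a',b']$, it plays $(g,a')$ and creates an agent for row $g+1$ that owns $[a',b']$.
\end{itemize}
Every report arrives before it is needed. The \emph{cost} is the number of plays, with closing plays counted separately even if an agent uses the same slot. The \emph{reward} is the data delivered by the other plays. So the true load is at most $\E[\text{cost}]/T$, and the true throughput is at least $\E[\text{reward}]/T$. Let $\PP$ be the set of pairs $(\E[\text{cost}]/T,\ \E[\text{reward}]/T)$ of randomized splitting policies. It is a convex polygon.

\begin{proposition}\label{prop:split}
\emph{(a)} Any linear function can be maximized over $\PP$ in time polynomial in $N$, $d$ and the size of the input.

\emph{(b)} For every single-user policy with load $\rho$ and throughput $\nu$, there is a pair $(\rho',\nu')\in\PP$ with
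\[
\rho'\le3L\rho+\frac1{4N},\qquad\nu'\ge\frac25\,\nu .
\]
\end{proposition}
\begin{proof}
\textit{Step 1 (dynamic program):} We maximize $\E[x\cdot\text{reward}-y\cdot\text{cost}]$ for given real $x,y$. Put $h(s)=xR(s)-y$. The agents for one row own disjoint columns, so their payoffs add. Let $V_g(w,s)$ be the best expected payoff of an agent and its descendants, when the agent is in row $g$, owns $w$ columns and is given the state $s$. Then $V_L=0$ and
\begin{equation}\label{eq:V}
V_g(w,s)=\max_{0=u_0<\cdots<u_m=w}\ \sum_{l=0}^{m-1}\sum_{s'}P^{K+u_l}(s,s')\big[h(s')+V_{g+1}(u_{l+1}-u_l,s')\big].
\end{equation}
This maximum is a longest path problem in an acyclic graph on $\{0,\ldots,w\}$.

Let $U_e(e',s)$ be the best expected payoff from episode $e$ onward, when the latest closing play was in episode $e'$ and found the state $s$. With $\Delta=(e-1-e')LK$, we have $U_{N+1}=0$ and
\begin{equation}\label{eq:U}
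U_e(e',s)=\max\Big\{U_{e+1}(e',s),\ -y+\sum_{s'}P^{\Delta+K+1}(s,s')\big[h(s')+V_2(K,s')\big]+\sum_{s'}P^{\Delta+LK}(s,s')\,U_{e+1}(e,s')\Big\}.
\end{equation}
The optimal payoff is $-y+\E U_1(0,S)$, where $S$ has the stationary distribution. The tables have polynomial size, and so do the numbers in them. This proves (a).

\textit{Step 2 (more information does not help):} Call a splitting policy \emph{informed} if the root and each agent may also consult a common seed, independent of the channel, and the whole channel path up to the slot whose state they are given. The existence and the columns of an agent are determined by this information, since its ancestors see less of the path. Given this information, the later channel states form a Markov chain started from the given state. By backward induction, \eqref{eq:V} and \eqref{eq:U} still bound the conditional expected payoffs. This holds for all $x$ and $y$. Hence the cost--reward pair of an informed policy also lies in $\PP$.

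\textit{Step 3 (an informed policy that follows the given one):} Extend the channel to negative times, and repeat the given single-user policy forever from a uniformly random offset. Call this the \emph{reference run}, and let the seed hold its randomness. In each slot it plays with probability $\rho$ and earns $\nu$ on average. Its decision in slot $t$ depends only on the seed and on the states at its own plays up to slot $t-K$.

The root opens an episode if and only if the reference run plays in it. The root can tell whether this happens. The seed and the path up to the latest closing play determine the first reference play after that slot, and no skipped episode contains a reference play.

Consider an agent for row $g$ that owns $[a,b]$. It knows the path up to slot $(g-1,a)$, and so it knows all reference plays in row $g-1$. Call the agent \emph{blind} if one of those plays lies in a column of $(a,b]$.
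\begin{itemize}
\item A blind agent cuts its interval into two parts, as equal as possible.
\item An agent that is not blind knows the states at all reference plays up to slot $(g-1,b)$. It therefore knows the reference plays in row $g$ within $[a,b]$. It cuts its interval so that each of them is the left end of a part, and makes no other cuts. It thus makes all of these plays, and none of its children is blind.
\end{itemize}

\textit{Step 4 (reward and cost):} All ancestors of a blind agent are blind. So a blind agent for row $g$ owns at most $\lceil K/2^{g-2}\rceil$ columns. It also owns at least two. Hence no agent is blind in the rows $G+2,\ldots,L-1$, and every reference play in these $L/2$ rows is made. Since $NLK\ge4$,
\[
\nu'\ge\frac{NLK/2}{1+NLK}\,\nu\ge\frac25\,\nu .
\]

Let an open episode contain $X\ge1$ reference plays. Charge the cut of a blind agent to a reference play that made it blind. Charge every other cut to the reference play at which it is made. Each reference play is charged at most twice, so no row has more than $1+2X$ plays by agents. The episode therefore costs at most $2+(L-2)(1+2X)\le3LX$. Adding the initial play gives $\rho'\le3L\rho+1/T\le3L\rho+1/(4N)$.
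\end{proof}

{\bf Remarks:} Agents never exchange information and never merge, which is why the dynamic program stays small. The first half of each episode is spent halving the intervals in which the reference run is only coarsely located. This is the source of the factor $\log d$.

\section{On Downlink Capacity Region and Sum Capacity}\label{sec:limits}

\subsection{The Capacity Region to Within a Constant Factor}

\begin{proposition}\label{prop:region}
Let every $\DD_i$ take finitely many values, and put $\kappa=\max_i\kappa(\DD_i)$. For any number of users and any finite-state Markov channels,
\[
\frac1{54\kappa}\,\Cdec\ \subseteq\ \Cap\ \subseteq\ \Cdec .
\]
In particular, $\frac1{108}\Cdec\subseteq\Cap$ for all fixed delays.
\end{proposition}
\begin{proof}
The outer bound is Lemma~\ref{le:outer}. For the inner bound, apply Proposition~\ref{prop:replay} with $\DD_i'=\DD_i$, as Lemma~\ref{le:emulate} allows, and take closures.
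\end{proof}

{\bf Remarks:} Some loss is unavoidable, since the decoupled bound can exceed the optimum by a factor approaching $e/(e-1)$ even without delay \cite{GMS}. For a delay uniform on $\{0,\ldots,d\}$, the factor in Proposition~\ref{prop:region} is $O(\log(d+2))$.

\subsection{Approaching the Capacity Region in Polynomial Time}

We use the following consequence of the ellipsoid method \cite[Ch.~6]{GLS}. Suppose that a polytope has vertices of polynomial bit size and that linear functions can be maximized over it in polynomial time. Then one can optimize over its intersection with explicitly given half-spaces in polynomial time. One can also write the solution as a convex combination of polynomially many vertices of the polytope.

\begin{proposition}\label{prop:poly}
Let the input be rational, let user $i$ have fixed delay $d_i\le d$, and put
\[
\gamma=270\,\big(6\lceil\log_2(d+1)\rceil+13\big).
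\]
In time polynomial in $N$, $d$ and the size of the input, one can compute
\begin{enumerate}
\item for any given $\mu\in\Cap$, a policy that achieves $\mu/\gamma$;
\item for any given weights $w\ge0$, a policy whose weighted sum throughput is at least $\gamma^{-1}\max_{\mu\in\Cap}w\cdot\mu$.
\end{enumerate}
Suppose instead that $\DD_i$ is any distribution whose smallest value $d_i\le d$ has probability at least $p_0$. Then the same holds with $\gamma$ replaced by $O\big(\gamma\log(N(d+2))/p_0\big)$.
\end{proposition}
\begin{proof}
Let $\PP_i$ be the polygon of user $i$, and let $L=2\lceil\log_2(d+1)\rceil+4$. Take $\mu\in\Cdec$. By Proposition~\ref{prop:split}(b) and the compactness of the $\PP_i$, there are pairs $(\rho_i',\nu_i')\in\PP_i$ with
\[
\sum_i\rho_i'\le3L+1,\qquad\nu_i'\ge\tfrac25\mu_i\quad\text{for all } i.
\]
By Proposition~\ref{prop:split}(a) and the result quoted above, we can find such pairs in polynomial time. We can likewise maximize $\sum_iw_i\nu_i'$ subject to the first inequality. In both cases we obtain mixtures of polynomially many splitting policies.

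Use each frame with probability $1/(3L+1)$, and idle otherwise. The loads now sum to at most $1$. Proposition~\ref{prop:replay} with $\kappa=2$ loses a further factor $108$. The total loss is $\frac52(3L+1)\cdot108=\gamma$, and Lemma~\ref{le:outer} completes the case of fixed delays.

Now let the delays be random. A scheduler with the fixed delays $d_i$ can imitate longer delays by withholding reports from itself. So $\Cap$ is contained in the decoupled region for the delays $d_i$. Compute the single-user policies for those delays as above, and let $T\le1+NL(d+1)$ be their largest frame length.

Put $C=\lceil\ln(2T)/p_0\rceil$. Let $D'=d_i$ if the minimum of $C$ draws from $\DD_i$ equals $d_i$, and let $D'=\infty$ otherwise. This is an emulation at cost $2C$, and $\Pr(D'=\infty)\le1/(2T)$. Modify each single-user policy to abandon its frame as soon as a report is overdue. This does not raise its load. Given the channel path and the policy's randomness, no report is lost in a frame with probability at least $1/2$. So at least half of the throughput remains. Proposition~\ref{prop:replay} with $\kappa=2C$ gives the factor $2C\gamma$.
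\end{proof}

\subsection{ON-OFF Channels and the Sum Capacity}\label{sec:onoff}

Let channel $i$ be ON with probability $p_i$ after an ON slot, and with probability $r_i$ after an OFF slot, where $0<r_i\le p_i<1$. Let it deliver $c_i$ units when ON and none when OFF. Write
\[
\lambda_i=p_i-r_i,\qquad\delta_i=1-\lambda_i,\qquad\pi_i=r_i/\delta_i,
\]
so that $\pi_i$ is the steady state probability of ON. For a fixed delay $d_i$, define
\[
f_i(\rho)=c_i\Big(\pi_i\rho+\lambda_i^{d_i+1}\min\Big\{\rho,\ \frac{\pi_i\rho}{\delta_i},\ \pi_i\Big\}\Big).
\]
Let $\Cap^*$ be the polytope of all $\mu\ge0$ such that $\mu_i\le f_i(\rho_i)$ for some $\rho_i\ge0$ with $\sum_i\rho_i\le1$.

\begin{corollary}\label{cor:onoff}
We have $\frac1{756}\Cap^*\subseteq\Cap\subseteq\Cap^*$. In particular, the sum capacity of $N$ identical users with unit rates lies between $F/756$ and $F$, where
\[
F=\pi+\lambda^{d+1}\min\{1,\ \pi/\delta,\ N\pi\}.
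\]
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:region}, it suffices to show that the supremum of the single-user throughputs at load at most $\rho$ lies between $f(\rho)/7$ and $f(\rho)$. We drop the index, take $c=1$, and put $K=d+1$ and $m=\min\{\rho,\pi\rho/\delta,\pi\}$.

\textit{Upper bound:} In each slot the channel is redrawn with probability $\delta$, becoming ON with probability $\pi$. Otherwise it is unchanged. Call the stretches between redraws \emph{epochs}. Let $E_t$ be the event that the epoch containing slot $t-K$ is ON and has been played by slot $t-K$.

Condition on the redraw times up to $t-K$ and on the scheduler's information. Slot $t$ is then ON with probability at most $\pi+\lambda^K$ on $E_t$, and at most $\pi$ otherwise. So the throughput exceeds $\pi\rho$ by at most $\lambda^K$ times the frequency of plays made on $E_t$. This frequency is at most $\rho$. It is at most $\pi$, because $E_t$ requires slot $t-K$ to be ON. It is also at most $\pi\rho/\delta$, because the first play in an epoch finds it ON with probability $\pi$, and the rest of the epoch has mean length $1/\delta$.

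\textit{Lower bound:} Playing each slot with probability $\rho$ gives throughput $\pi\rho$. For a second policy, use blocks of $b=\lceil1/(2\delta)\rceil$ slots. Play the first slot of each block with probability $z=m/(3\pi)$. If it is ON, play the $b$ consecutive slots that begin $K$ slots later. The load is at most
\[
z/b+z\pi\le\frac{2\delta m}{3\pi}+\frac m3\le\rho .
\]
Each follow-up play succeeds with probability at least $\lambda^{K+b-1}\ge\lambda^K/2$. Over long frames, the limiting throughput is thus at least $z\pi\lambda^K/2=\lambda^Km/6$. Mixing the two policies with weights $1/7$ and $6/7$ gives $f(\rho)/7$.

For identical users, the concavity of $f$ shows that the largest sum over $\Cap^*$ is $Nf(1/N)=F$.
\end{proof}

{\bf Remarks:} The three terms in the minimum are the limits set by the single transmitter, by the time spent searching for an ON user, and by the supply of ON users. Up to a constant factor, the delay enters only through the loss of correlation $\lambda^{d+1}$.

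Take $\pi\le1/4$, $\delta=\sqrt\pi$, $N\ge1/\pi$ and $d+1\le1/\delta$. The sum capacity is then of order $\sqrt\pi$. The two-user lower bound of \cite{MSS} is at most $2\pi$, and its genie-aided upper bound is of order $1$. Both are off by an unbounded factor as $\pi\to0$.

One might try to remove the delay by running $d+1$ interleaved systems, each with instantaneous feedback and memory $\lambda^{d+1}$. Corollary~\ref{cor:onoff} shows that this loses a factor of order $d$ when $\pi=\delta=1/(d+1)$ and $N\ge d+1$.

\section{Conclusion}\label{sec:conclusion}

We studied opportunistic scheduling with delayed feedback from the scheduled user, for any number of non-identical finite-state Markov channels. A fixed delay, however long, leaves the capacity region within a constant factor of its decoupled outer bound. The region can be approached to within a logarithmic factor in polynomial time, and for ON-OFF channels it has a closed form up to a constant factor. The first two results extend to random delays, with losses that depend on the delay distribution.

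Three questions remain open. We do not know whether the factor $\log d$ in Proposition~\ref{prop:poly} is needed for polynomial time, whether its dependence on $p_0$ can be removed, or whether the factor in Proposition~\ref{prop:region} can be made independent of the delay distribution.

\appendices

\section{Proof of Lemma~\ref{le:cumulative}}\label{app:cumulative}

For each user, the scheduler keeps a surrogate channel path up to the latest slot $s$ reported so far. When a report of a slot $s'>s$ arrives, it extends the path to $s'$. It does so by sampling the Markov chain on $(s,s')$, conditioned on the two reported states. For the first report, it samples the stationary chain conditioned on the reported state. When a report of a slot before $s$ arrives, the scheduler uses its arrival time but discards its state. It runs the given policy on the surrogate paths.

Call the paths, actions, arrival times and seeds seen by the policy its \emph{history}. We claim that the history has the same law as under cumulative feedback. We also claim that, in both systems and given the history, the true channels after their latest reported slots are independent Markov chains started from the reported states. A channel that has not yet been reported is stationary.

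Both claims follow by induction over time. Actions depend only on the history, and delays are independent of the channels. A new report of slot $s'>s$ therefore has law $P_i^{s'-s}(S_i(s),\cdot)$ in both systems. Given this report, the sampled states have the same law as the true skipped states, and neither carries information about the channel after $s'$.

By the second claim, the conditional expected data in any slot is the same function of the history in both systems. By the first claim, the expected throughputs agree.

\section{Proof of Lemma~\ref{le:emulate}}\label{app:emulate}

For the first bound, take $C=1$ and $D'=\tilde D$, and let the $a_j$ be the $k$ finite values.

For the second bound, assume $k\ge1$ and take $C=2$. Put $H(a)=\Pr(D>a)$. Let $a_1$ be the smallest value of $D$. Let $a_{j+1}$ be the least integer $a$ with $H(a)<H(a_j)^2$, and stop when there is none. With $Z$ uniform on $(0,1)$, set
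\[
D'=\min\{a:H(a)<Z\},\qquad\tilde D=\min\{a:H(a)^2<Z\},
\]
where $\min\emptyset=\infty$. These variables have the required laws. Suppose that $D'<\infty$, and let $a_j$ be the largest rounding point with $a_j\le D'$. Then $H(a_j)^2\le H(D')<Z$, so $\tilde D\le a_j$. This is \eqref{eq:emulate}.

If $J\ge2$, then $p_{\min}\le H(a_{J-1})\le(1-p_{\min})^{2^{J-2}}$. Hence $2^{J-2}\le p_{\min}^{-1}\ln(1/p_{\min})\le p_{\min}^{-2}$. In every case $J\le2+2\log_2(1/p_{\min})$, and the cost is $2(J+1)$.

\section{Proof of Lemma~\ref{le:queue}}\label{app:queue}

We use two classical inequalities.
\begin{itemize}
\item \textit{Maximal ergodic inequality} \cite{Wiener}: If $X(t)\ge0$ is stationary with mean $\alpha$, then $\Pr\big(\sup_{\ell\ge1}\ell^{-1}\sum_{k=0}^{\ell-1}X(t-k)\ge\theta\big)\le\alpha/\theta$ for all $\theta>0$.
\item \textit{Hardy--Littlewood inequality} \cite{HL}: If $g_1,\ldots,g_m\ge0$ and $g_k^*=\max_{k'\le k}(g_{k'}+\cdots+g_k)/(k-k'+1)$, then $\sum_k(g_k^*)^2\le4\sum_kg_k^2$.
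\end{itemize}

Write $A[s,t]$ and $\sigma[s,t]$ for sums over the slots $s,\ldots,t$. Suppose that $W(t)=1$, and let $s$ be the first slot of the current run of slots with $W=1$. No token is left over from before $s$, so $C\,A[s,t]\ge1+\sigma[s,t-1]$. Define
\[
M(t)=\max_{1\le s\le t}\frac{t-s+1}{1+\sigma[s,t-1]} .
\]
Then $W(t)=1$ implies that some backward average of $A$ from slot $t$ is at least $1/(CM(t))$. Since $M(t)$ is independent of $A$, the first inequality gives
\begin{equation}\label{eq:WM}
\Pr(W(t)=1)\le C\alpha\,\E M(t).
\end{equation}

Cut $\{1,\ldots,T\}$ after each slot with $\sigma=1$. Let $g_1,g_2,\ldots$ be the lengths of the pieces, and put $Y=\sum_kg_k^2$. If $s$ lies in piece $k'$ and $t$ lies in piece $k$, then $\sigma[s,t-1]=k-k'$. So $M(t)\le g_k^*$. The Cauchy--Schwarz and Hardy--Littlewood inequalities give
\begin{equation}\label{eq:MY}
\sum_{t=1}^TM(t)\le\sum_kg_kg_k^*\le2Y .
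\end{equation}

Let $v(t)\ge1$ be the position of slot $t$ within its piece. It is $\mathcal F_{t-1}$-measurable, and
\[
\sum_{t=1}^T\sigma(t)v(t)^2\le Y\le2\sum_{t=1}^Tv(t).
\]
Taking expectations and applying the Cauchy--Schwarz inequality again,
\[
\E Y\ge\sum_t\E\frac{v(t)^2}{n(t)}\ge\frac{\big(\sum_t\E v(t)\big)^2}{\sum_t\E n(t)}\ge\frac{(\E Y)^2}{4\sum_t\E n(t)} .
\]
Hence $\E Y\le4\sum_t\E n(t)$. With \eqref{eq:WM} and \eqref{eq:MY}, this proves the lemma.

\section{Key Quantities}\label{app:key}

\begin{tabular}{lcl}
$S_i(t)$, $P_i$, $R_i$ &:& Channel state, transition matrix and rate function of user $i$\\
$\DD_i$, $\DD_i'$ &:& Real and virtual delay distributions\\
$\Cap$, $\Cdec$ &:& Capacity region and decoupled region\\
$\rho_i$, $\nu_i$ &:& Load and throughput of a single-user policy\\
$C_i$, $a_{i,j}$, $\kappa$ &:& Tokens per virtual play, rounding points and emulation cost\\
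$A_i(t)$, $W_i(t)$ &:& Indicators of a virtual play and of a nonempty token queue\\
$K$, $L$ &:& Slots per row and rows per episode\\
$\PP$ &:& Cost--reward polygon of the splitting policies
\end{tabular}

\end{document}
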